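# Dynamic approximate distances in constant parallel time with $O(n^\epsilon)$ work

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that distances in weighted undirected graphs can be maintained up to a constant factor, under edge insertions and deletions, in constant time on a common CRCW PRAM with $O(n^\epsilon)$ work per change, for every $\epsilon>0$. The algorithm is deterministic, its bounds are worst-case, and a single processor answers a query in constant time. A batch of $k$ changes takes polylogarithmic time and $O(kn^\epsilon)$ work. The work matches the update time of the sequential algorithm of Haeupler, Long and Saranurak (2024), whose queries take time $O(\log\log n)$.

## 1 Introduction

A dynamic distance oracle stores a graph that is subject to edge insertions and deletions, and it answers queries for the distance between two nodes. It has *stretch* $\alpha$ if every answer lies between the true distance and $\alpha$ times that distance. Most research on such oracles concerns sequential algorithms. After a long line of work, including [CZ23, FGNS23, KMP24], Haeupler, Long and Saranurak [HLS24] obtained a deterministic oracle with stretch $2^{\mathrm{poly}(1/\epsilon)}$, worst-case update time $O(n^\epsilon)$ and query time $O(\log\log n)$, for graphs with $n$ nodes and every constant $\epsilon>0$.

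Much less is known about *parallel* dynamic algorithms for distances. Spanners can be maintained in polylogarithmic time with little work [GK25], but a spanner does not answer distance queries.

Constant parallel time has mainly been studied in Dynamic Complexity [PI97]. There, updates are written as first-order formulas, and these can be evaluated in constant time on a CRCW PRAM [Imm89]. Undirected distances can be maintained in this way [PDR05, GS12]. For example, if $D$ is the table of all distances and an edge $(u,v)$ of length $\ell$ is inserted, the new table is

$$D'(x,y)=\min\{D(x,y),\ D(x,u)+\ell+D(v,y),\ D(x,v)+\ell+D(u,y)\}.$$

The rule for deletions takes a minimum over all edges for each pair of nodes, so its direct evaluation on dense graphs needs work $\Omega(n^4)$. No algorithm that stores $D$ explicitly can have worst-case work $o(n^2)$.

This leaves open whether distances can be maintained with constant stretch and sublinear work in constant parallel time. We know of no earlier PRAM algorithm that achieves this for general graphs, even with polylogarithmic time and randomisation.

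This paper answers the question positively. For every $\epsilon>0$, we give a deterministic algorithm with stretch $2^{\mathrm{poly}(1/\epsilon)}$ that handles each change in constant time with work $O(n^\epsilon)$. Queries take constant time on one processor. Thus, even as a sequential algorithm, it improves the query time of [HLS24].

The main difficulty is that one deletion can invalidate $n^{\Omega(1)}$ parts of a distance oracle. They cannot simply be replaced, since constant time does not even suffice to decide connectivity among that many new edges. We therefore use a family of walks, called a *scaffold*, in which the effect of any set of deletions is described by a graph on the *end nodes of the deleted edges alone*. The stretch does not depend on the number of deletions. For polylogarithmically many changes, this graph is small enough to be evaluated in constant time.

The second difficulty is to supply a scaffold that is only polylogarithmically many changes out of date. We show that a scaffold can be *patched* after $k$ changes, with work close to $k$, so that the result is again a scaffold. A constant number of layers of patches suffices. All layers are rebuilt simultaneously, each from an older version of the layer below it, so no change has to be propagated through them.

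**Structure of the paper.** Section 2 fixes the model and collects some tools. Section 3 presents the constant-time algorithm, and Section 4 extends it to batches. Two lemmas on static graphs are proved in the appendix.

**Related work.** Schmidt and Schwentick [SS23] maintain connectivity in constant time with work $O(n^{1/2+\epsilon})$, and we use their conventions for measuring work. For a static graph with many edge failures, constant stretch was obtained in [HLRS26]. That paper and [HLS24] rely on length-constrained expanders, which we do not need.

Several of our ingredients have precedents.

- Pivots and shortcuts adapt the pivots and bunches of Thorup and Zwick [TZ05].
- Protecting omitted edges by paths of low congestion is used in [CKL+22, MP25] and is related to short cycle decompositions [CGP+18]. We find such paths by digit-wise elimination, in the manner of [BKW03].
- Rebuilding layers with geometrically decreasing periods is a standard way to get worst-case bounds [NSW17].
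- Covering the delay of a slow computation by a separate treatment of recent changes resembles the "muddling" of [DMS+19].

## 2 Preliminaries

Graphs are undirected, and their nodes are numbers from $\{0,\dots,n-1\}$. Edge lengths are positive integers bounded by a fixed polynomial in $n$. The distance in $G$ is denoted by $d_G$. For walks $P$ and $Q$, we write $|P|$ for the length, $P^{-1}$ for the reversal and $PQ$ for the concatenation. Walks may be empty. The *load* of a family of walks is the largest number of times that one edge occurs in it, counted with multiplicity.

**Dynamic algorithmic problems.** The problem DISTANCES starts from the graph $G$ with $n$ nodes and no edges. Its operations are:

- $\mathtt{Insert}(u,v,\ell)$ adds the edge $(u,v)$ with length $\ell$;
- $\mathtt{Delete}(u,v)$ removes the edge $(u,v)$;
- $\mathtt{Distance}(x,y)$ returns a value between $d_G(x,y)$ and $\alpha\, d_G(x,y)$, where $\alpha$ is the stretch.

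The first two operations are called *changes*. We treat $\epsilon$ as a constant and assume that $n$ is large in terms of $\epsilon$, which can be ensured by adding isolated nodes. Initialisation is not charged. It only computes a few parameters and provides polynomially many memory cells set to zero.

**Parallel Random Access Machines (PRAMs).** We use the *common* CRCW PRAM, where processors that write to one cell simultaneously must write the same value. Cells have $O(\log n)$ bits, and the usual arithmetic and bitwise operations take constant time. *Work* is the total number of steps of all processors.

In polylogarithmic time we freely use sorting, prefix sums, pointer jumping and Euler tours. Differences between PRAM variants then cost only polylogarithmic factors [Jaj92], which $\tilde O$ hides. In constant time, $N^2$ processors can remove duplicates among $N$ records, or find the least record for each key, by comparing all pairs. Lists may contain blank entries. All tables are addressed directly by their keys. We remember which cells were written, so a table can be erased at the cost of filling it.

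We need two results from the literature.

**Theorem 2.1** ([RGH+22, Theorem 1.1]). *Given an undirected graph of size $m$ with polynomially bounded non-negative lengths and a source, a 2-approximate shortest path tree can be computed deterministically in polylogarithmic time with work $\tilde O(m)$.*

For a set $Z$ of nodes, a *$Z$-forest* consists of disjoint trees whose roots are the nodes of $Z$, such that every node $x$ reachable from $Z$ lies in one of them at depth at most $2d(x,Z)$. Depth is measured by length. To compute a $Z$-forest, merge $Z$ into one source and join it to all other nodes by edges longer than twice the total length. Then apply Theorem 2.1 and discard the parts attached by these edges.

**Theorem 2.2** ([BRS94]). *For a set cover instance of size $m$, a cover within a factor $O(\log m)$ of the optimum can be computed deterministically in polylogarithmic time with work $\tilde O(m)$.*

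By random sampling, any family of at most $n$ subsets of $A\subseteq\{0,\dots,n-1\}$, each of size $r$, has a hitting set of size $O(|A|\log n/r)$. So Theorem 2.2 finds one of size $O(|A|\log^2 n/r)$.

The next lemma applies a classical idea of Nepomnjaščiĭ to very small graphs.

**Lemma 2.3.** *Let $H$ be a graph with $N=\mathrm{polylog}(n)$ nodes and lengths polynomial in $n$. Values $\tilde d$ with $d_H\le\tilde d\le 3d_H$ can be computed for all pairs in constant time with $n^{o(1)}$ processors.*

*Proof.* First consider a directed graph with $p=\mathrm{polylog}(n)$ nodes and a loop at each node. Let $g=\lceil\sqrt{\log n}\rceil$. Testing all $p^{g+1}=n^{o(1)}$ node sequences in parallel finds the pairs joined by a walk of $g$ edges. Since $p\le g^{O(1)}$, constantly many repetitions give the transitive closure.

For each of $O(\log n)$ powers of two $\theta$, apply this to the graph on the pairs $(u,c)$ with $0\le c\le 2N$, in which an edge $(u,v)$ of length $\ell$ leads from $(u,c)$ to $(v,c+\lceil \ell/\theta\rceil)$. Let $\tilde d(u,v)$ be the least $\theta c$ such that $(v,c)$ is reachable from $(u,0)$ in the graph for $\theta$. This value is at least $d=d_H(u,v)$. If $d\le N$, then $\theta=1$ gives $d$. Otherwise take $\theta$ with $\theta N/2<d\le\theta N$. It gives $c\le d/\theta+N\le 2N$ and $\theta c\le 3d$. ∎

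## 3 Distances

Our main result is the following.

**Theorem 3.1.** *For every $\epsilon\in(0,1]$ there is a deterministic algorithm for DISTANCES with stretch $2^{O(1/\epsilon^7)}$ and the following worst-case bounds on a common CRCW PRAM.*

- *A change takes constant time and $O(n^\epsilon)$ work.*
- *A query takes constant time on one processor.*

We first define scaffolds. A *graph over $G$* is a loop-free multigraph $K$ on nodes of $G$ in which each edge is a walk in $G$ and has the length of that walk. Every walk in $K$ is thus a walk in $G$, and $G$ is a graph over itself.

A *scaffold* for $K$ consists of a family of walks in $K$, called *arcs*, some of which are marked as *links*. In addition, each node $x$ has a set of *routes*. A route of $x$ is a sequence of arcs that forms a walk starting at $x$. The empty sequence is always a route.

Let $F$ be a set of edges of $G$. A walk is *intact* if it uses no edge of $F$, and *broken* otherwise. A broken walk is *blocked* by its first edge from $F$, and its part before that edge is its *stub*. With respect to $F$, we use three kinds of connections between nodes $x$ and $y$.

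- A *bridge* consists of an intact route of $x$ and an intact route of $y$. They either end at the same node or are joined by an intact link, which then belongs to the bridge. The cost is the total length.
- A *relay* consists of two broken arcs, starting at $x$ and at $y$, that are blocked by the same edge and whose stubs end at the same node. The cost is the total length of the two stubs.
- A *chain* is an alternating sequence of bridges and relays that leads from $x$ to $y$ and starts and ends with a bridge. The cost is the sum of their costs.

Each of these yields an intact walk whose length is its cost. Every relay passes through an end node of an edge of $F$.

An *$(\alpha,\gamma,h)$-scaffold* has the following properties.

- **(S1)** The arcs have load at most $\gamma$ in $K$. Each node is an end of at most $\gamma$ links.
- **(S2)** Each node has at most $h$ routes, each with at most $h$ arcs. Any two nodes are joined by at most $h$ links.
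- **(S3)** For every $F$ and every intact walk $P$ in $K$, there is a chain of cost at most $\alpha|P|$ between the ends of $P$.
- **(S4)** In constant time, one processor can find the ends and the length of an arc, the routes of a node, and the links between two nodes.
- **(S5)** In constant time, $\gamma$ processors can write the links at a node, or the occurrences of an edge of $K$ in arcs, into a list of length $\gamma$.

An occurrence is given by the number of the arc, the direction of traversal, and the two *offsets* along the arc at which it begins and ends. The parameters $\alpha$ and $h$ will always be constants.

The proof of Theorem 3.1 rests on three results. They say that scaffolds can be built, that they can be patched, and that a slightly outdated scaffold suffices for queries.

**Proposition 3.2.** *For every $\delta\in(0,1]$ there are constants $\alpha_0=2^{O(1/\delta^3)}$ and $h_0\ge2$ with the following property. Let $K$ be a graph over $G$ with at most $m\le n^3$ nodes and edges and with lengths polynomial in $n$. From the ends and lengths of its edges, an $(\alpha_0,n^\delta,h_0)$-scaffold for $K$ can be built in polylogarithmic time with $mn^\delta$ processors.*

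**Proposition 3.3.** *Let $\delta,\alpha_0,h_0$ be as above. Suppose we are given an $(\alpha,\gamma,h)$-scaffold for $G$ with $h\ge2$ and $\gamma\le n^{1/4}$, and a list of $k\le n^{O(1)}$ changes that turn $G$ into $G'$. Then an $(\alpha\alpha_0,\,2\gamma n^\delta,\,hh_0)$-scaffold for $G'$ can be built in polylogarithmic time with $O(k\gamma^2n^\delta)$ processors. It is stored as a set of additional tables, called a patch, and the given scaffold is only read.*

**Proposition 3.4.** *Suppose we are given an $(\alpha,\gamma,h)$-scaffold for $G$ and a list of $\mathrm{polylog}(n)$ changes that turn $G$ into $G'$. In constant time, $\gamma^4n^{o(1)}$ processors can compute tables with which one processor answers distance queries for $G'$ in constant time and with stretch $11\alpha^2$.*

They are proved in the next three subsections and combined in Subsection 3.4.

### 3.1 Building a scaffold

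Let
$$L=\max\{12,\lceil 9/\delta\rceil\},\qquad q=\lceil n^{1/L^2}\rceil,\qquad r=q^2,\qquad b=q^L .$$
Then $b^L\ge n$, $r^6\le b$ and $b^8\le n^\delta$. Moreover, $q$ exceeds every constant or polylogarithmic factor that occurs below.

The construction alternates between reducing the number of nodes and reducing the number of edges. The two lemmas for these steps are proved in the appendix.

**Lemma 3.5.** *Let $K$ be as in Proposition 3.2, and let $X\subseteq A$ be sets of its nodes. In polylogarithmic time with $mb^2$ processors, one can compute sets $S$ and $A'$ with $X\subseteq S\subseteq A$ and $A'\subseteq A$, together with the following paths in $K$. Write $\tau(x)=d_K(x,S)$.*

1. *$|A'|\le |X|+O(|A|\log^2n/r)$.*
2. *Each $x\in A$ with $\tau(x)<\infty$ has a **pivot path** $\mathrm{pv}(x)$ from $x$ to a node $p(x)\in A'$, of length at most $4\tau(x)$. The pivot paths have load at most $2r$.*
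3. *Some ordered pairs of distinct nodes $x,y\in A\setminus S$ have a **shortcut** $Q(x,y)$ from $x$ to $y$. The shortcuts have load at most $b$, and each node is an end of at most $b$ of them.*
4. *If $x,y\in A$ and $0<d_K(x,y)<\tau(x)/8$, then $Q(x,y)$ exists and has length at most $2d_K(x,y)$.*

We let $Q(x,x)$ denote the empty walk.

**Lemma 3.6.** *Let $H$ be a loop-free multigraph with $N$ nodes and $M$ edges. In polylogarithmic time with $O(N+M)$ processors, one can select at most $L(M/r+Nb)$ edges and compute a **detour** for every edge $e$. The detour is a walk of selected edges between the ends of $e$, with at most $2^L$ edges and length at most $2^L|e|$. The detours have load at most $2b^2$ in $H$.*

*Proof (of Proposition 3.2).* We describe the construction, bound its size, and then verify (S3).

**Levels.** Let $\Lambda=3L^2+1$. We build graphs $K_0,\dots,K_\Lambda$ over $K$, where $K_0=K$ and $K_i$ has node set $A_i$.

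At level $i$, apply Lemma 3.5 to $K$, with $A=A_i$ and with $X$ the set of nodes of degree more than $b^2$ in $K_i$. Put $A_{i+1}=A'$. At every level, the pivot paths and shortcuts are paths in $K$ itself.

The *local edges* of level $i$ are the edges of $K_i$, oriented arbitrarily, and the shortcuts. A local edge $g$ from $x$ to $y$ with $\tau(x)<\infty$ gives the *core edge*
$$\mathrm{pv}(x)^{-1}\,g\;\mathrm{pv}(y)$$
between $p(x)$ and $p(y)$. If $p(x)=p(y)$, it gets the empty detour. Apply Lemma 3.6 to the remaining core edges, and let $K_{i+1}$ consist of the selected ones. Let $W$ be the detour of the core edge of $g$, read from $p(y)$ to $p(x)$. The *bypass* of $g$ is the walk
$$Y(g)=\mathrm{pv}(y)\,W\,\mathrm{pv}(x)^{-1}$$
from $y$ to $x$.

Level $i$ contributes the following arcs.

- (a) All non-empty pivot paths and all shortcuts. The shortcuts are the links.
- (b) The walks $Y(g)$ and $gY(g)$, for each local edge $g$ that has a bypass.
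- (c) The walk $g^{-1}Q(x,y')^{-1}Q(x,y)$, for each shortcut $Q(x,y)$ and each edge $g$ of $K_i$, read from a node $y'$ to $y$, such that $y'=x$ or $Q(x,y')$ exists.

A *route of level $i$* starts at a node of $A_i$ and follows pivot paths of levels $i,i+1,\dots$ for zero or more steps. Empty pivot paths are left out. The routes of a node are its routes of all levels. Hence (S2) holds with $h_0=(\Lambda+1)^2$.

**Sizes.** Let $m_i=m/q^i$. We show by induction that $K_i$ has at most $m_i$ nodes and at most $bq\,m_i$ edges. Given these bounds for $K_i$, we have $|X|\le 2bq\,m_i/b^2\le m_i/q^2$, and so
$$|A_{i+1}|=O(m_i\log^2n/q^2)\le m_{i+1}.$$
There are at most $2bq\,m_i$ local edges. The number of selected core edges is therefore at most
$$L(2bq\,m_i/q^2+b\,m_{i+1})=3Lb\,m_{i+1}\le bq\,m_{i+1}.$$
Since $m_\Lambda<1$, the graph $K_\Lambda$ has no nodes.

**Load.** All loads in this paragraph refer to edges of $K$. A non-empty pivot path starts outside $S$, and a node outside $S$ is an end of at most $b^2+b\le 2b^2$ local edges. So pivot paths and shortcuts together contribute at most $4rb^2+b\le b^3$ to the load of the core edges. Each edge of $K_i$ lies in at most one core edge. Hence the load of the edges of $K_{i+1}$ exceeds that of the edges of $K_i$ by at most $b^3$, and it is at most $b^4$ at every level.

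The bypasses of one level thus have load at most $b^3+2b^2\cdot b^4$, and the arcs of kind (b) have load $O(b^6)$. In the arcs of kind (c), an edge of $K_i$ is used at most $2b$ times. A shortcut is used at most $2b^2$ times, because its ends have degree at most $b^2$ in $K_i$. These arcs therefore have load $O(b^5)$.

Over all levels the load is at most $b^7$, and each node is an end of at most $\Lambda b$ links. This gives (S1). All arcs can be written out as sequences of edges of $K$, of total size at most $mb^7$. Sorting and prefix sums then produce the tables for (S4) and (S5). Altogether $mb^8$ processors suffice.

**Chains.** Fix $F$ and let $\alpha_i=2^{(L+10)(\Lambda-i)}$. We prove the following claim by downward induction on $i$. For $i=0$ it gives (S3) with $\alpha_0=2^{O(L^3)}$.

> For every intact walk $P$ in $K_i$, there is a chain between its ends of cost at most $\alpha_i|P|$ whose first and last routes have level $i$.

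For $i=\Lambda$ there is nothing to show. Otherwise we may assume that $P$ is a path $x_0,\dots,x_z$. Let $\ell(a,c)$ be the length of its part from $x_a$ to $x_c$. Then $d_K(x_a,x_c)\le\ell(a,c)$, and $\tau$ changes by at most $\ell(a,c)$ along this part.

We traverse $P$ greedily, starting with $a=0$. Call an index $c>a$ *good* if $\ell(a,c)<\tau(x_a)/8$ and the shortcut $Q(x_a,x_c)$, which then exists, is intact.

Suppose that some $c>a$ is not good, and take the least one. Then $Q=Q(x_a,x_{c-1})$ is intact and $|Q|\le2\ell(a,c-1)$. Let $g$ be the edge of $P$ from $x_{c-1}$ to $x_c$.

- *Case 1: $\ell(a,c)<\tau(x_a)/8$.* Then $Q'=Q(x_a,x_c)$ exists and is broken. The arcs $Q'$ and $g^{-1}Q^{-1}Q'$ form a relay between $x_a$ and $x_c$ of cost at most $6\ell(a,c)$.
- *Case 2: $\tau(x_a)\le 8\ell(a,c)$.* We move to $x_c$ along $Q$, if it is non-empty, and then along $g$. We call these moves *local steps* and give each the *budget* $\ell(a,c)$.

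In both cases we continue with $a=c$. If $a<z$ and all $c>a$ are good, the traversal ends with the intact shortcut $Q(x_a,x_z)$. If Case 2 has never occurred, we use this link as a bridge of cost at most $2\ell(a,z)$. Otherwise $\tau\le9|P|$ on all of $P$, and we treat the shortcut as a local step with budget $|P|$.

The budgets add up to at most $3|P|$. A local step with budget $\mu$ follows an intact local edge $g$ with $|g|\le2\mu$, and $\tau\le 9\mu$ at both of its ends. Its pivot paths thus have length at most $36\mu$, its core edge has length at most $74\mu$, and
$$|Y(g)|\le72\mu+74\cdot2^L\mu\le2^{L+7}\mu .$$

If $Y(g)$ is broken, then $Y(g)$ and $gY(g)$ form a relay between the ends of $g$. Its cost is at most $(2^{L+8}+2)\mu$, and we replace the step by it.

Now consider a maximal run of consecutive remaining local steps, from $y$ to $y'$. Their bypasses are intact. Hence $\mathrm{pv}(y)$ and $\mathrm{pv}(y')$ are intact, and the detours combine into an intact walk in $K_{i+1}$ from $p(y)$ to $p(y')$. Take the chain that the induction hypothesis gives for this walk. Put $\mathrm{pv}(y)$ in front of its first route and $\mathrm{pv}(y')$ in front of its last route. The result is a chain between $y$ and $y'$ whose outer routes have level $i$. Its cost is at most $\alpha_{i+1}$ times the total length of the bypasses in the run.

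Different runs are separated by relays, and the final bridge occurs only if there is no run. We therefore obtain one chain by inserting empty bridges between consecutive relays and, where needed, at the two ends. Its cost is at most
$$6|P|+3|P|\cdot\max\{2^{L+8}+2,\ 2^{L+7}\alpha_{i+1}\}\le2^{L+10}\alpha_{i+1}|P|=\alpha_i|P|.\qquad∎$$

### 3.2 Patching a scaffold

Suppose that a list of changes turns $G$ into $G'$. Let $D$ be the set of edges of $G$ on the pairs of nodes mentioned in the list, and let $I$ be the set of edges of $G'$ on these pairs. We regard the edges of $I$ as new objects, so that $G'=G-D+I$.

*Proof (of Proposition 3.3).* Let $\mathcal S$ be the given scaffold. Call an arc *cut* if it is broken with respect to $D$, and call a route *uncut* if it contains no cut arc. Let $X$ consist of the ends of the edges of $I$ and the start nodes of the cut arcs.

We form a graph $K$ over $G'$ from the following walks:

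- the edges of $I$;
- the stubs of the cut arcs with respect to $D$;
- for each uncut route of a node of $X$, its arcs and all uncut links at its end.

Each arc is taken at most once. The nodes of $K$ are those of $X$ and the ends of these walks. Its edges are those of the walks that are not closed.

Each changed pair contributes $O(\gamma)$ nodes to $X$, so $K$ has size $O(\min\{k,n^2\}\gamma^2)\le n^3$. Its lengths are polynomial in $n$ by (S1). We find the cut arcs and their stubs by listing the occurrences of the edges of $D$ and sorting them by arc and offset. The other walks come from (S4) and (S5). Proposition 3.2 now yields a scaffold $\mathcal S_K$ for $K$ within the claimed bounds.

The new scaffold $\mathcal S'$ is defined as follows.

- Its arcs are the arcs of $\mathcal S_K$ and the arcs of $\mathcal S$, where each cut arc is shortened to its stub.
- Its links are the links of $\mathcal S_K$ and the uncut links of $\mathcal S$.
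- A route is an uncut route of $\mathcal S$ followed by a route of its end node in $\mathcal S_K$. If that node is not in $K$, the second part is empty.

**Sizes.** An edge of $G'$ occurs at most $\gamma$ times in the old arcs and at most $\gamma$ times in the edges of $K$. So the load is at most $\gamma+\gamma n^\delta\le2\gamma n^\delta$. The other bounds in (S1) and (S2) follow by adding or multiplying those of $\mathcal S$ and $\mathcal S_K$.

**Access.** The patch contains $\mathcal S_K$ and a table of the changed pairs. It records the length and end node of the stub of each cut arc. It also records which old arcs and which edges of $I$ are edges of $K$. Arcs, routes and links of $\mathcal S'$ are found by accessing $\mathcal S$, consulting these tables, and accessing $\mathcal S_K$.

To list the occurrences of an edge of $G-D$, list them in $\mathcal S$ and discard those beyond the stub of a cut arc. Suppose a remaining occurrence has offsets $o_1<o_2$ in an arc $g$ that is an edge of $K$. We combine it with each occurrence of $g$ in $\mathcal S_K$. If the latter begins at offset $o$, the new offsets are $o+o_1$ and $o+o_2$. If it traverses $g$ backwards, they are instead $o+|g|-o_2$ and $o+|g|-o_1$, and the direction is reversed. An edge of $I$ is looked up directly in $\mathcal S_K$. This gives (S4) and (S5).

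**Chains.** Let $F'$ be a set of edges of $G'$, and let $P$ be a walk in $G'-F'$. Put $F=D\cup(F'\setminus I)$. The walk $P$ consists of edges of $I$ and possibly empty walks in $G-F$. Replace each of the latter by a chain of $\mathcal S$ with respect to $F$. We get a sequence of total cost at most $\alpha|P|$, in which consecutive bridges are separated by one of the following:

1. an edge of $I$;
2. a relay blocked by an edge of $D$;
3. a relay blocked by an edge of $F'$.

In a relay of the third kind, the blocking edge precedes all edges of $D$ on both arcs. It survives the shortening, so this is also a relay of $\mathcal S'$ with respect to $F'$, of the same cost.

Split the sequence at the relays of the third kind, and consider one section, from $x$ to $y$. If it is a single bridge, it is a bridge of $\mathcal S'$. Otherwise let $R$ be the route of $x$ in its first bridge and $R'$ the route of $y$ in its last bridge.

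Every other route in the section starts at a node of $X$, and every link in the section lies at the end of such a route. The stubs in relays of the second kind are stubs with respect to $D$. Hence, after closed walks are dropped, the part between the ends of $R$ and $R'$ is a walk in $K$ that avoids $F'$. Replace it by a chain of $\mathcal S_K$ with respect to $F'$, and put $R$ and $R'$ in front of the two outer routes. This gives a chain of $\mathcal S'$ between $x$ and $y$, and the cost grows by a factor of at most $\alpha_0$.

Joining the sections by the relays of the third kind proves (S3). ∎

### 3.3 Answering queries with an outdated scaffold

*Proof (of Proposition 3.4).* Let $D$ and $I$ be as in Subsection 3.2, and let $U$ be the set of nodes mentioned in the changes. In this proof, "intact" and "broken" refer to $D$.

A *port* of $u\in U$ is a node $x$ together with a walk from $x$ to $u$ that is either empty or the stub of a broken arc. An *approach* to $u$ is a walk made of three consecutive parts:

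1. an optional intact link;
2. the reversal of an intact route of a port of $u$;
3. the walk of that port.

Let $w(z,u)$ be the least length of an approach from $z$ to $u$, and let
$$\mathrm{est}(x,u)=\min\{\,|R|+w(z,u) : R\text{ is an intact route of }x\text{ ending at }z\,\}.$$
Empty minima are $\infty$.

Define a graph $H$ on $U$. It contains the edges of $I$. For every port $x$ of $u$, with a walk of length $\lambda$, and every other $u'\in U$, it also has an edge $(u,u')$ of length $\lambda+\mathrm{est}(x,u')$, if this is finite. All these values are lengths of walks in $G'$.

**Tables.** The sets $D$, $I$ and $U$ are obtained by comparing all pairs of changes. By (S5), we can list the $\tilde O(\gamma)$ occurrences of edges of $D$. The first occurrence on each arc determines its stub, and we mark the broken arcs in a table. There are $\tilde O(\gamma)$ ports and $\tilde O(\gamma^2)$ approaches, which can be listed by (S4) and (S5).

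By comparing all pairs of approaches, we fill a table for the finite values of $w$. In the same way we store, for each $z$ at which an approach starts, a node $u$ that minimises $w(z,u)$. Table look-ups then give the $\tilde O(\gamma)$ edges of $H$. We keep a shortest edge for each pair and compute $\tilde d$ by Lemma 2.3. All this takes constant time with $\gamma^4n^{o(1)}$ processors.

**Queries.** Given $x$ and $y$, the processor finds nodes $u_x$ and $u_y$ that minimise $\mathrm{est}(x,\cdot)$ and $\mathrm{est}(y,\cdot)$. This needs one look-up for each intact route. It returns the smaller of two values:

- the least cost of a bridge between $x$ and $y$;
- $\mathrm{est}(x,u_x)+\tilde d(u_x,u_y)+\mathrm{est}(y,u_y)$.

A value that does not exist counts as $\infty$. By (S2) and (S4), the query takes constant time. The answer is never less than $d=d_{G'}(x,y)$.

For the upper bound, let $d<\infty$. Split a shortest path from $x$ to $y$ at its edges from $I$, and replace the possibly empty pieces by chains. Then split every relay at the common end of its stubs, which lies in $U$. We obtain a walk of length at most $\alpha d$ whose parts are edges of $I$ and bridges together with their adjacent stubs.

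A part between two distinct nodes of $U$ is at least as long as some edge of $H$ between them. In particular, applying this to $x,y\in U$ shows that $d_H\le\alpha\, d_{G'}$ on $U$.

For general $x$ and $y$, if the walk is a single bridge, the first value is at most $\alpha d$. Otherwise its first and last parts show that $\mathrm{est}(x,u_x)$ and $\mathrm{est}(y,u_y)$ are at most $\alpha d$. Then $d_{G'}(u_x,u_y)\le(2\alpha+1)d$, so the second value is at most
$$2\alpha d+3\alpha(2\alpha+1)d\le11\alpha^2d.\qquad∎$$

### 3.4 From polylogarithmic to constant time

*Proof (of Theorem 3.1).* Let
$$\eta=\epsilon/5,\qquad \beta=\lceil n^\eta\rceil,\qquad J=\lceil2/\eta\rceil+1,\qquad \delta=\eta/(2J).$$
The edgeless graph has a trivial $(1,1,2)$-scaffold without arcs. After at most $J$ applications of Proposition 3.3, the parameters satisfy
$$\alpha\le\alpha_0^J,\qquad \gamma\le(2n^\delta)^J\le n^\eta,\qquad h\le 2h_0^J.$$
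Since $J$ is constant, access through $J$ patches takes constant time.

Let $T=\mathrm{polylog}(n)$ bound the time for building a patch from at most $n^3$ changes, including preparing its input and erasing the memory it reuses. We count reading and writing as separate steps. Put $T_j=T\beta^{J-j}$ for $1\le j\le J$. Then $n^2\le T_1\le n^3/2$.

Let $G(t)$ be the graph after $t$ changes, and let it be edgeless for $t\le0$. The algorithm keeps a cyclic log of the last $8T_1$ changes and counts time modulo $8T_1$.

**Layers.** For each $j$ and each multiple $t$ of $T_j$, we define a scaffold $\mathcal S_j(t)$ for $G(t)$. For $t\le 0$ it is the trivial scaffold. For $t>0$ it is obtained as follows.

- For $j=1$, patch the trivial scaffold by inserting all edges of $G(t)$. The edge list is stored with the patch. It is computed by sorting from the edge list of $\mathcal S_1(t-T_1)$ and the log.
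- For $j>1$, let $t^-$ be the largest multiple of $T_{j-1}$ with $t^-\le t-T_{j-1}$. Patch the *parent* $\mathcal S_{j-1}(t^-)$ with the fewer than $2T_{j-1}$ changes from time $t^-$ to time $t$.

In both cases the construction takes at most $T$ steps, and the number of processors is $O(\beta T_j\,n^{2\eta+\delta})\le T_jn^{4\eta}$.

**Schedule.** The construction of $\mathcal S_j(t)$ is carried out during the changes $t+1,\dots,t+T_j$. Each of its steps is divided into $T_j/T$ *slices* of $O(Tn^{4\eta})$ processors, whose registers are kept in memory. Every change executes one slice in each layer. The parent is complete at time $t^-+T_{j-1}\le t$, so it is ready when needed.

Call $\mathcal S_j(t')$ *live* at time $t$ if $t-4T_j<t'\le t$. The parent of a live scaffold is live, since its time exceeds
$$t'-2T_{j-1}>t-4T_j-2T_{j-1}\ge t-4T_{j-1}.$$
Every scaffold under construction is live. So four memory regions per layer, used cyclically, hold all patches that these constructions read.

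**Changes and queries.** At change $t$, the algorithm updates the log and executes the $J$ slices. Let $t'$ be the largest multiple of $T$ with $t'\le t-T$. Then $\mathcal S_J(t')$ is complete and live, and it is fewer than $2T$ changes old. The algorithm erases the previous query tables and applies Proposition 3.4 to this scaffold and these changes.

A change thus takes constant time and work $O(JTn^{4\eta})+n^{4\eta+o(1)}=O(n^\epsilon)$. Queries take constant time on one processor. Since $J=O(1/\epsilon)$ and $1/\delta=O(1/\epsilon^2)$, the stretch is $11\alpha_0^{2J}=2^{O(1/\epsilon^7)}$. ∎

## 4 Batches of changes

The same data structure can absorb many changes at once.

**Theorem 4.1.** *The algorithm of Theorem 3.1 can also process any batch of $k\le n^2$ changes in polylogarithmic time with $O(kn^\epsilon)$ work in the worst case. The stretch and the bounds for queries and single changes remain the same.*

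*Proof.* The batch advances the time from $t$ to $t+k$. We append it to the log and bring the layers $j=1,\dots,J$ up to date in this order.

Suppose first that $T_j\ge k$, which includes $j=1$. The $k$ slices that are due belong to at most two constructions, and hence to at most $2T$ steps. We execute the slices of each step simultaneously. This takes time $O(T)$ with $O(kTn^{4\eta})$ processors. Both scaffolds have times greater than $t+k-2T_j$. They are therefore live at time $t+k$, and so are their ancestors and, for $j=1$, their predecessors. All data that they read is thus available.

Now suppose that $T_j<k$. We erase the layer and build its at most four scaffolds that are live at time $t+k$, the latest one only as far as the schedule requires. Their parents are live and complete, because layer $j-1$ is already up to date. This takes time $O(T)$ with $O(kn^{4\eta})$ processors.

All live scaffolds are now in the state that $k$ single changes would have produced. One application of Proposition 3.4 restores the query tables. The total time is $O(JT)$, and the work is $O(kJT^2n^{4\eta})+n^{4\eta+o(1)}=O(kn^\epsilon)$. ∎

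## 5 Conclusion

Constant stretch with worst-case work $O(n^\epsilon)$ per change can be achieved deterministically in constant parallel time. In some respects the sequential algorithm of [HLS24] remains more general. It allows $\epsilon$ to tend to zero with $n$, and it reports paths. Our algorithm also uses polynomial space for its directly addressed tables.

We have not tried to optimise the stretch. It would be interesting to know whether stretch $2^{O(1/\epsilon)}$ is possible in constant time, and whether constant-time queries can be combined with almost linear space.

## A Appendix on pivots and shortcuts

*Proof (of Lemma 3.5).* Write $d=d_K$. For $x\in A$, let $\rho(x)$ be the distance to the $r$-th nearest node of $A$, counting $x$ itself. Put $\rho(x)=\infty$ if fewer than $r$ nodes of $A$ are reachable. In both cases, fewer than $r$ nodes of $A$ are at distance less than $\rho(x)$ from $x$.

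**Forests.** Let $\Pi$ be the set of the first $r^2\lceil\log n\rceil$ primes. For any set of at most $r$ nodes, the product of their pairwise differences is less than $n^{r^2/2}$ in absolute value. It has fewer than $|\Pi|$ prime divisors, so some $\pi\in\Pi$ puts these nodes into distinct residue classes.

For each $\pi\in\Pi$ and each non-empty residue class $Z\subseteq A$ modulo $\pi$, compute a $Z$-forest in $K$. There are $\tilde O(r^4)\le r^5$ such forests.

**The set $S$.** Let $\rho(x)<\infty$, and choose a prime that separates $r$ nearest nodes of $x$ in $A$. In the forests of their classes, $x$ has depth at most $2\rho(x)$. The roots of its trees in these forests are distinct, because the classes are disjoint.

Order the roots of all trees that contain $x$ by the least depth that $x$ has below them, and let $Z(x)$ consist of the first $r$ roots. They all lie within distance $2\rho(x)$ of $x$. The algorithm does not need to know $\rho(x)$, since $x$ has $r$ distinct roots exactly if $\rho(x)<\infty$.

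Let $S$ be the union of $X$ and a hitting set for the sets $Z(x)$, computed by Theorem 2.2. Then
$$|S|\le|X|+O(|A|\log^2n/r),\qquad \tau(x)\le2\rho(x)\ \text{ for all }x\in A.$$

**Shortcuts.** In each tree of each forest, take the $r$ nodes of $A$ of least depth, or all of them if there are fewer, and take their paths to the root. Discard the empty paths and those with an end in $S$. For each ordered pair, keep a shortest remaining path as its shortcut. One forest contributes at most $r$ paths through any edge or ending at any node. Since $r^6\le b$, this proves (3).

For (4), let $0<d(x,y)<\tau(x)/8$. Then $x,y\notin S$ and $d(x,y)<\rho(x)/4$. Choose a prime that separates the nodes of $A$ at distance less than $\rho(x)$ from $x$, and consider the forest of the class of $y$. In it, $x$ has depth at most $2d(x,y)<\rho(x)$, so its root is $y$. Every node of this tree that is not deeper than $x$ lies within distance $4d(x,y)<\rho(x)$ of $x$. Fewer than $r$ of these nodes belong to $A$, so the path from $x$ to $y$ is taken.

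**Pivots.** Compute an $S$-forest. In each tree, list the nodes of $A$ in preorder and divide the list into blocks of $r$ consecutive nodes, the last of which may be smaller. Let $p(x)$ be a fixed node of least depth in the block of $x$, and let $\mathrm{pv}(x)$ be the tree path to it. The length of this path is at most twice the depth of $x$, and hence at most $4\tau(x)$.

Let $A'$ be the set of all nodes $p(x)$. There are at most $|S|+|A|/r$ blocks, which proves (1). The nodes below a tree edge form an interval in preorder. A pivot path can use the edge only if its block has nodes both inside and outside this interval. At most two blocks do, which proves (2).

**Resources.** For each call of Theorem 2.1, we pad the graph to size at least $q$, so that its lengths are polynomial in its size. There are at most $r^5+1$ calls. The remaining steps use Theorem 2.2, sorting and standard tree computations. The paths written out have $O(mb)$ edges in total. Hence $mb^2$ processors suffice. ∎

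## B Appendix on detours

*Proof (of Lemma 3.6).* Since $b^L\ge n$, every node can be written with $L$ digits in base $b$. The algorithm runs for $L$ rounds. Each edge $e$ that has not been selected carries a walk $C(e)$, which is initially $e$ itself in an arbitrary direction. After round $j$, the following invariants hold.

1. $C(e)$ contains $e$ exactly once, and all its other edges are selected.
2. The two ends of $C(e)$ agree in their first $j$ digits.
3. $C(e)$ has at most $2^j$ edges and length at most $2^j|e|$.
4. The walks $C(e)$ have load at most $r^j$.

In round $j+1$, group the walks by their start node and by digit $j+1$ of their end node. Divide each group into bundles of $r$ walks, one of which may be smaller. There are at most $M/r+Nb$ bundles.

In each bundle, choose a shortest walk $C(e_0)$ and select $e_0$. Replace every other walk $C(e)$ of the bundle by $C(e_0)^{-1}C(e)$.

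All edges of $C(e_0)$ are now selected, so (1) is preserved. The ends of a new walk are the former end nodes of $C(e_0)$ and $C(e)$. Both agree with the common start node in the first $j$ digits, and they agree with each other in digit $j+1$. This gives (2). Property (3) follows because two walks are concatenated and $|C(e_0)|\le|C(e)|$. Each old walk is used in at most $r$ new walks, which gives (4).

After $L$ rounds, at most $L(M/r+Nb)$ edges are selected, and every remaining walk $C(e)$ is closed. Removing $e$ from it leaves the detour of $e$. A selected edge is its own detour. The detours have load at most $r^L+1\le2b^2$. Each round needs only sorting and prefix sums on $M$ records of constant size. ∎
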